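\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Cut}{\mathrm{Cut}_{\triangle}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cn}[1]{\Vert #1\Vert_{\square}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

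\title{Nearly Optimal Differentially Private Synthetic Graphs\\ for Triangle-Motif Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the additive error with which a differentially private (DP) synthetic graph can preserve the triangle-motif sizes of all cuts. For unweighted graphs with $n$ vertices, $m$ edges and local sensitivity of triangles at most $\ell$, the optimal error under $(\eps,\delta)$-DP is
\[
\tilde\Theta\Bigl(\min\Bigl\{m\ell,\ m^{3/2},\ \ell\sqrt{mn/\eps},\ m\sqrt{\ell/\eps},\ m^{5/4}/\sqrt{\eps}\Bigr\}\Bigr)
\]
for all feasible $n,m,\ell$ and all $\eps\le1$. The upper bound is attained by one polynomial-time algorithm that knows neither $m$ nor $\ell$. It improves the bound $\tilde O(n\sqrt{m\ell}/\eps^{3/2})$ of Peng and Xu. For weighted graphs of total weight $W$ we obtain error $\tilde O(\ell\cdot\min\{\sqrt{Wn/\eps},\sqrt{mn}/\eps\})$, with no factor for the maximum edge weight.
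\end{abstract}

\section{Introduction}

The edges of a network often record sensitive relations between people. Differential privacy \cite{DMNS06} makes it possible to publish information about such a network while hiding any single relation. A convenient thing to publish is a \emph{synthetic graph}, because existing graph algorithms can be run on it at no further cost in privacy. When the synthetic graph has to preserve the number of edges across every cut, the best additive error is known up to logarithmic factors \cite{GRU12,EKKL20,LUZ24}.

Many methods of network analysis count triangles instead of edges. Examples are clustering by motif conductance \cite{BGL16} and motif cut sparsification \cite{KMSST22}. With these uses in mind, Peng and Xu \cite{PX25} gave a private polynomial-time algorithm for releasing a graph that preserves the number of triangles across every cut, together with a lower bound. Their two bounds can differ by a factor of nearly $\sqrt n$, and the lower bound concerns random graphs only. This leaves the following question.

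\medskip
\emph{How accurately can a private synthetic graph preserve all triangle-motif cuts, and can this accuracy be reached in polynomial time?}
\medskip

We answer both parts, up to polylogarithmic factors, for all ranges of the parameters of an unweighted graph.

\subsection{Basic Definitions and Our Contributions}

A weighted graph $G$ on $V=[n]$ is given by a vector $w\in\R_{\ge0}^{\binom V2}$. It is \emph{unweighted} if all entries are $0$ or $1$. We write $m$ for the number of positive entries and $W=\|w\|_1$. A triple $t\in\binom V3$ has weight $\tau_t(w)=\prod_{e\subset t}w_e$, and $T=\|\tau(w)\|_1$ is the total triangle weight.

\begin{definition}[Triangle-motif size of a cut]
For $S\subseteq V$, let $\Cut^{(G)}(S)$ be the sum of $\tau_t(w)$ over the triples $t$ that meet both $S$ and $V\setminus S$. The \emph{error} of a graph $G'$ with respect to $G$ is $\max_S|\Cut^{(G)}(S)-\Cut^{(G')}(S)|$.
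\end{definition}

\begin{definition}[Differential privacy \cite{DMNS06}]
Two graphs are \emph{neighboring} if $\|w-w'\|_1\le1$. A mechanism $\mathcal M$ is $(\eps,\delta)$-DP if $\Pr[\mathcal M(G)\in O]\le e^{\eps}\Pr[\mathcal M(G')\in O]+\delta$ for all neighboring inputs $G,G'$ and all events $O$.
\end{definition}

The \emph{local sensitivity of triangles} is $\ell_3(G)=\max_{u\ne v}\sum_{s\ne u,v}w_{us}w_{vs}$. We have $T\le W\ell_3(G)$, and $T\le m^{3/2}$ if $G$ is unweighted. Throughout, $n\ge4$, $0<\eps\le1$ and $0<\delta<1$. As in \cite{PX25}, the total weight is polynomially bounded: $W\le n^c$ for a fixed constant $c\ge2$. The notation $\tilde O$ hides powers of $\log(n/(\eps\delta))$.

The main theorem of \cite{PX25} gives error $\tilde O(\sqrt{W\ell_3(G)}\,n\,w_{\max}/\eps^{3/2})$, where $w_{\max}$ is the largest edge weight. To state our results, put
\[
\Phi(n,m,\ell,\eps)=\min\Bigl\{m\ell,\ m^{3/2},\ \ell\sqrt{mn/\eps},\ m\sqrt{\ell/\eps},\ m^{5/4}/\sqrt{\eps}\Bigr\}.
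\]

\begin{theorem}[Unweighted graphs]\label{thm:main}
There is a polynomial-time $(\eps,\delta)$-DP algorithm that takes an unweighted graph $G$ and outputs a graph $G'$ with nonnegative weights. With probability at least $1-1/n$, the error of $G'$ is
\[
\tilde O\Bigl(\min\Bigl\{T,\ \sqrt{Tn\ell/\eps},\ m\sqrt{\ell/\eps},\ m^{5/4}/\sqrt\eps\Bigr\}\Bigr),\qquad\text{where }\ell=\ell_3(G).
\]
In particular, it is $\tilde O(\Phi(n,m,\ell,\eps))$. The algorithm is not given $m$, $T$ or $\ell$.
\end{theorem}

\begin{theorem}[Weighted graphs]\label{thm:weighted}
There is a polynomial-time $(\eps,\delta)$-DP algorithm that takes a weighted graph $G$ and outputs a graph $G'$ with nonnegative weights. Let $\ell=\max\{\ell_3(G),n^{-c}\}$ and $W_\eps=\sum_e\min\{w_e,1/\eps\}$. With probability at least $1-1/n$, the error of $G'$ is
\[
\tilde O\bigl(\ell\sqrt{nW_\eps/\eps}\bigr)\le\tilde O\bigl(\ell\cdot\min\{\sqrt{Wn/\eps},\ \sqrt{mn}/\eps\}\bigr).
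\]
\end{theorem}

For $\ell_3(G)\ge n^{-c}$, Theorem~\ref{thm:weighted} improves the bound of \cite{PX25} by the factor $\eps^{-1}\sqrt{nw_{\max}^2/\ell_3(G)}$, up to logarithms. This factor is always at least $1/\eps$, and it is $\sqrt{n/\ell_3(G)}/\eps$ for unweighted graphs. In the bound $\ell\sqrt{mn}/\eps$ the weights enter only through the local sensitivity.

Our third result shows that Theorem~\ref{thm:main} is nearly tight. Let $\cG(n,m,\ell)$ be the class of unweighted graphs on $[n]$ with at most $m$ edges and $\ell_3(G)\le\ell$. Counting paths of length two shows that, for $\ell\ge1$, no graph with $\ell_3(G)\le\ell$ has more than $n^{3/2}\sqrt\ell$ edges. So the next theorem covers every feasible choice of parameters, except for $m$ below a constant.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $1\le\ell\le n$, $24\le m\le n^{3/2}\sqrt\ell$ and $\delta\le\eps/100$. Suppose that an $(\eps,\delta)$-DP mechanism, on each $G\in\cG(n,m,\ell)$, estimates all the values $\Cut^{(G)}(S)$ to within $\alpha$ with probability at least $3/4$. Then $\alpha=\Omega(\Phi(n,m,\ell,\eps))$.
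\end{theorem}

For constant $\eps$ and inverse-polynomial $\delta$, the optimal error therefore has three regimes:
\[
\tilde\Theta(\ell\sqrt{mn})\ \text{ if }\ell\le \tfrac mn,\qquad
\tilde\Theta(m\sqrt\ell)\ \text{ if }\tfrac mn\le\ell\le\sqrt m,\qquad
\tilde\Theta(m^{5/4})\ \text{ if }\ell\ge\sqrt m .
\]
For example, if $m=\Theta(n^{3/2})$ and $\ell=O(1)$, the bound of \cite{PX25} is $\tilde O(n^{7/4})$, while the optimal error is $\tilde\Theta(n^{5/4})$. Theorems~\ref{thm:main} and~\ref{thm:lower} answer the first open question of \cite{PX25}, on matching bounds. Theorem~\ref{thm:weighted} answers the second, on removing the total and maximum weight from the error.

We note two limitations. We have not optimized the polylogarithmic factor, and it is larger than the one in \cite{PX25}. Also, the edge weights of $G'$ can be exponentially large or small, although its triangle weights are controlled.

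\subsection{Related Work}

For edge cuts, Gupta, Roth and Ullman \cite{GRU12} used private multiplicative weights \cite{HR10}. Eli\'a\v s, Kapralov, Kulkarni and Lee \cite{EKKL20} reached error $\tilde O(\sqrt{Wn/\eps})$ in polynomial time through a log-determinant regularized SDP. Liu, Upadhyay and Zou \cite{LUZ24} obtained $\tilde O(\sqrt{mn}/\eps)$ for weighted graphs. If a multiplicative error is also allowed, a recent series of papers \cite{ACD25,FLP26,EKK26,LM26} has brought the additive error down to $\Theta(n\log n)$. All of these concern queries that are linear in $w$.

For triangle-motif cuts, we know of no improvement on \cite{PX25}. The lower bound there is of order $\sqrt{mn}\,\ell_3(G)$ for constant $\eps$. It is proved for $G(n,p)$ with $p\gg\sqrt{\log n/n}$, which lies in our first regime, and for the larger family of $(S,S')$-cuts with $S\cup S'$ not necessarily equal to $V$. Its factor $1/\eps$ comes from scaling the weights by $1/\eps$. For unweighted graphs our results show that the right factor is $1/\sqrt\eps$.

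Ghazi, Hu, Kumar and Manurangsi \cite{GHKM23} apply private multiplicative weights to the result of a relational join. Their error also involves the square root of the join size times a sensitivity. That method examines every query, so it takes exponential time for cuts, and its output here would be a table of triples instead of a graph.

\subsection{Our Techniques}

\paragraph{From triples to a graph.}
Triangle-motif cuts are not linear in $w$, and \cite{PX25} restores convexity with a quadratic penalty. We instead estimate a nonnegative weighting of the \emph{triples}, in which the cuts are linear. The obstacle, noted in \cite{PX25}, is that such an estimate need not come from a graph. However, the cuts depend only on the total weight of the triples through each pair. Among the weightings with given pair sums, the one of maximum entropy has the form $w'_{uv}w'_{vs}w'_{us}$, or is a limit of such. This is a classical fact about log-linear models \cite{Bir63,DR72}. Hence every estimate can be converted into a graph (Lemma~\ref{lem:realize}).

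\paragraph{Finding a bad cut from noisy products.}
We fit the triple weights by multiplicative weights. Each round needs a cut-like test on which the current estimate is wrong. We find one from $O(\log^3)$ noisy matrix--vector products, without the regularized SDP of \cite{EKKL20}. The procedure is a noisy power method \cite{HRo13,HP14} in which a diagonal scaling is increased as the iteration runs, so that every query stays in $[-1,1]^n$. The final scaling is a Grothendieck factorization, as in \cite{Tro09}. The main point is that the backward iterates of a \emph{monotone} sequence of scalings have log-convex norms (Lemma~\ref{lem:probe}).

\paragraph{Answering the products privately.}
The sensitivity of a product depends on the graph. We use a convex score that gives a private mechanism on all graphs and gives exactly the Laplace mechanism when $\ell_3(G)$ is below a cap. This combines LP truncation \cite{KNRS13,CZ13} with ideas on extending private algorithms \cite{BCSZ18} and on sampling from convex scores \cite{HKM22}. The cap is chosen afterwards by Lepski's method \cite{Lep91}. For the last two regimes we group triangles by their smallest degree; degree classes also appear in \cite{GHKM23,LM26}. In the third regime we use Gaussian noise whose size depends on the vertex. For weighted graphs we treat heavy edges separately, following \cite{LUZ24}.

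\paragraph{Overview of the lower bound.}
We use a reconstruction argument based on discrepancy, as in \cite{MN12,EKKL20,PX25}. The secret bits are stored in stars of about $1/\eps$ edges. These lie inside a variant of F\"uredi's graphs \cite{Fur96}, which has few common neighbors per pair but nearly as many triangles as this permits.

\section{Preliminaries}

Fix $L=\lceil C\ln(n/(\eps\delta))\rceil$, where $C$ is a large constant depending on $c$. Put
\[
\eps_0=\eps/L^2,\qquad H=4L/\eps .
\]
We call an event \emph{negligible} if its probability is at most $(nL)^{O(1)}e^{-L/11}$, where the exponent depends only on $c$. We shall exclude $(nL)^{O(1)}$ such events, so for large $C$ their union has probability at most $1/(2n)$. Running times are counted in real arithmetic.

\subsection{Differential Privacy}

The Laplace distribution $\Lap(b)$ has density $e^{-|z|/b}/(2b)$ and variance $2b^2$. Adding independent $\Lap(\Delta/\eps)$ noise to a vector of $\ell_1$-sensitivity $\Delta$ is $\eps$-DP. If $k\eps\le1$, an $(\eps,\delta)$-DP mechanism satisfies the inequality of $(1,ek\delta)$-DP for inputs joined by $k$ neighboring steps.

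Call two distributions \emph{$\psi$-close} if their R\'enyi divergence of order $a$, in both directions, is at most $a\psi$ for every $a>1$.

\begin{fact}[\cite{BS16}]\label{fact:zcdp}
\begin{enumerate}
\item Distributions whose likelihood ratio lies in $[e^{-\eps},e^{\eps}]$ are $\eps^2/2$-close.
\item Two Gaussians with covariance $\operatorname{diag}(\sigma_u^2)$ whose means differ by $\Delta$ are $\frac12\sum_u\Delta_u^2/\sigma_u^2$-close.
\item For a fixed pair of inputs, the closeness parameters add under adaptive composition.
\item $\psi$-close distributions satisfy the inequality of $(\psi+2\sqrt{\psi\ln(1/\delta)},\delta)$-DP.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:tails}
Let $Z$ be a linear combination of independent centered Laplace or Gaussian variables, with standard deviation $s>0$. Then $\Pr[|Z|>as]\le2e^{1-a}$ for all $a>0$, and $\Pr[|Z|\ge s/2]\ge3/32$.
\end{lemma}
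\begin{proof}
A summand $X$ of variance $\sigma^2\le s^2$ satisfies $\E e^{X/s}\le e^{\sigma^2/s^2}$ and $\E X^4\le6\sigma^4$. Hence $\E e^{\pm Z/s}\le e$ and $\E Z^4\le6s^4$. Apply Markov's inequality to $e^{\pm Z/s}$ and the Paley--Zygmund inequality to $Z^2$.
\end{proof}

\subsection{Motif Adjacency Matrix and Cut Norm}

For $\rho\in\R^{\binom V3}$, let $\A(\rho)$ be the symmetric matrix with zero diagonal and entries $\A(\rho)_{uv}=\sum_{t\supset\{u,v\}}\rho_t$. Then $\A(\tau(w))$ is the motif adjacency matrix of \cite{BGL16}. A triple that crosses a cut has exactly two crossing pairs, so
\begin{equation}\label{eq:cut}
\Cut^{(G)}(S)=\tfrac12\,\mathbf 1_S^\top\A(\tau(w))\mathbf 1_{V\setminus S}.
\end{equation}
We measure errors in the norm
\[
\cn M=\max\{y^\top Mx:\ \|x\|_\infty,\|y\|_\infty\le1\}=\max_{\|x\|_\infty\le1}\|Mx\|_1 ,
\]
which by \eqref{eq:cut} controls all cuts. Note that $\cn{\A(\rho)}\le6\|\rho\|_1$.

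\begin{fact}[\cite{AN06}]\label{fact:an}
A number $\nu(M)$ with $\cn M\le\nu(M)\le2\cn M$ can be computed in polynomial time.
\end{fact}

\subsection{Convex Optimization and Sampling}

\begin{fact}[Multiplicative weights; {\cite[Theorem 2.2]{CL06}}]\label{fact:hedge}
Let $\emptyset\ne\cT\subseteq\binom V3$ and let $g_1,\dots,g_R:\cT\to[-\Gamma,\Gamma]$ be arbitrary, possibly chosen adaptively. Let $P_k$ be the distribution on $\cT$ proportional to $\exp(\eta\sum_{i<k}g_i)$, where $\eta=\Gamma^{-1}\sqrt{6\ln n/R}$. Then every distribution $P^*$ on $\cT$ satisfies
\[
\frac1R\sum_{k=1}^R\ip{g_k}{P^*-P_k}\le\Gamma\sqrt{6\ln n/R}.
\]
\end{fact}

\begin{fact}[Log-concave sampling \cite{LV06}]\label{fact:sample}
Let $f$ be convex and $\Lambda_1$-Lipschitz on a cube of side $\Lambda_2$ in $\R^k$, and suppose $f$ can be evaluated in polynomial time. The density proportional to $e^{-f}$ on the cube can be sampled to total variation distance $\zeta$ in time polynomial in $k$, $\Lambda_1\Lambda_2$ and $\log(1/\zeta)$.
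\end{fact}

\section{The Algorithm}\label{sec:alg}

The subroutines work with a public set $U\subseteq V$ and a public nonempty family $\cT\subseteq\binom U3$. Inside them, $\tau$ is the restriction of $\tau(w)$ to $\cT$, and $T_\cT=\|\tau\|_1$. All matrices are indexed by $U$.

\paragraph{Finding a bad test.}
The first subroutine has access to a symmetric matrix $M$ through an oracle. On a query $x\in[-1,1]^U$, the oracle is meant to return $Mx$ plus noise of standard deviation $\sigma_u$ in coordinate $u$. We write $D(u)$ for the $u$-th entry of a diagonal matrix $D$, and $\operatorname{clip}$ for the coordinatewise projection onto $[-1,1]$.

\begin{alg}[\textsc{Probe}]\label{alg:probe}\leavevmode
\begin{enumerate}
\item Let $D_0=\operatorname{diag}(\sigma_u)$.
\item For each \emph{stage} $j=1,\dots,L$:
\begin{enumerate}
\item Perform $L$ independent \emph{walks}. A walk starts at $x_0=0$. For $i=1,\dots,j$ it obtains the answer $z_i$ to the query $x_{i-1}$ and, if $i<j$, sets $x_i=\operatorname{clip}(D_i^{-1}z_i)$.
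\item Set $D_j(u)=\max\{D_{j-1}(u),\ L\max|z_j(u)|\}$, where the inner maximum is over these $L$ walks.
\end{enumerate}
\item Among all queries made, let $x$ be one whose answer $z$ has the largest $\ell_1$ norm. Return $x$ and $y=\operatorname{sign}(z)$.
\end{enumerate}
\end{alg}

\textsc{Probe} makes at most $L^3$ queries.

\paragraph{The private oracles.}
For a \emph{cap} $\kappa>0$, define the polytope
\[
\cP_\kappa(w)=\Bigl\{\rho\in\R^{\cT}:\ 0\le\rho\le\tau,\ \ \sum_{t\supset e}\rho_t\le\kappa w_e\ \text{ for every pair }e\Bigr\},
\]
and let $\LP_\kappa(w)=\max\{\|\rho\|_1:\rho\in\cP_\kappa(w)\}$. The oracle $\cO_\kappa$ uses one noise level $\sigma$ for all coordinates. On a query $x$, it draws $z\in\R^U$ from the density proportional to $\exp(-\sqrt2\,f_w(z)/\sigma)$, where
\begin{equation}\label{eq:score}
f_w(z)=\min_{\rho\in\cP_\kappa(w)}\bigl\{\|z-\A(\rho)x\|_1-6\|\rho\|_1\bigr\}.
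\end{equation}
For unweighted graphs we also allow the cap $\kappa=\infty$. The oracle $\cO_\infty$ returns $\A(\tau)x$ plus independent Gaussian noise of variance $\sigma_u^2$ in each coordinate $u$. Its noise levels depend on released estimates $\tilde d_u\ge0$ of the degrees.

\paragraph{Fitting the triple weights.}
The next subroutine returns an estimate of $\tau$ together with a claimed error bound.

\begin{alg}[\textsc{Fit}$(\cT,U,\kappa)$]\label{alg:fit}\leavevmode
\begin{enumerate}
\item For $u\in U$, let $b_u=17\kappa$ if $\kappa<\infty$, and $b_u=4(\tilde d_u+\sqrt{|U|})$ if $\kappa=\infty$. Let $B=\sum_ub_u$.
\item Let $\hat T$ be the point of $[0,n^{3c}]$ nearest to $\LP_B(w)+\Lap(B/\eps_0)-LB/\eps_0$.
\item Let $R=1+\lfloor\eps_0\hat T/B\rfloor$ and $\sigma_u=b_u\sqrt{RL^3}/\eps_0$.
\item For $k=1,\dots,R$, let $P_k$ be as in Fact~\ref{fact:hedge} with $\Gamma=6$. Run \textsc{Probe} on $M_k=\A(\tau-\hat TP_k)$, answering each query $x$ by $\cO_\kappa(x)-\A(\hat TP_k)x$. From its output $(x,y)$, define $g_k(t)=y^\top\A(\mathbf 1_t)x$, where $\mathbf 1_t\in\R^\cT$ is the unit vector of $t$.
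\item Return $\hat\tau_\kappa=\frac{\hat T}R\sum_kP_k$ and $\alpha_\kappa=L^6\bigl(\sqrt{\hat TB/\eps_0}+B/\eps_0\bigr)$.
\end{enumerate}
\end{alg}

Let $\mathcal K$ consist of the powers of two in $[n^{-c},2n^{2c}]$, together with $\infty$ in the unweighted case. Then $|\mathcal K|\le L$.

\begin{alg}[\textsc{Estimate}$(\cT,U)$]\label{alg:est}\leavevmode
\begin{enumerate}
\item Run \textsc{Fit}$(\cT,U,\kappa)$ for every $\kappa\in\mathcal K$.
\item Let $\kappa_0$ be the least cap such that $\nu(\A(\hat\tau_\kappa-\hat\tau_{\kappa'}))\le2(\alpha_\kappa+\alpha_{\kappa'})$ for all $\kappa,\kappa'\ge\kappa_0$.
\item Among the caps $\kappa\ge\kappa_0$, choose one with the least $\alpha_\kappa$ and return $\hat\tau_\kappa$.
\end{enumerate}
\end{alg}

\paragraph{The main algorithms.}
Both algorithms end by converting triple weights into a graph. This is done by Lemma~\ref{lem:realize} below, with $\gamma=n^{-c}$.

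\begin{alg}[Unweighted graphs]\label{alg:unw}\leavevmode
\begin{enumerate}
\item Let $\tilde d_u$ be the point of $[0,n]$ nearest to $\deg(u)+\Lap(4/\eps)+H$.
\item The \emph{level} of $u$ is the least integer $i\ge0$ with $\tilde d_u<2^{i+2}H$. Let $U_i$ be the set of vertices of level at least $i$. Let $\cT_i\subseteq\binom{U_i}3$ be the set of triples whose smallest level is $i$.
\item Let $\hat\tau$ be the sum of \textsc{Estimate}$(\cT_i,U_i)$ over the nonempty $\cT_i$. Convert $\hat\tau$ into a graph.
\end{enumerate}
\end{alg}

\begin{alg}[Weighted graphs]\label{alg:w}\leavevmode
\begin{enumerate}
\item Call a pair $e$ \emph{heavy} if $w_e+\Lap(4/\eps)>3H$, and \emph{light} otherwise.
\item For heavy $e$, let $\tilde w_e=\max\{0,w_e+Y_e\}$ with fresh $Y_e\sim\Lap(4/\eps)$. For light $e$, let $\tilde w_e=0$.
\item Let $\cT$ be the set of triples containing a light pair. Let $\hat\tau=\tau(\tilde w)+\textsc{Estimate}(\cT,V)$, omitting the second term if $\cT=\emptyset$. Convert $\hat\tau$ into a graph.
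\end{enumerate}
\end{alg}

\section{Analysis of the Algorithm}

Sections~\ref{sec:realize}--\ref{sec:oracle} analyze the conversion step, \textsc{Probe} and the oracles. Sections~\ref{sec:privacy} and~\ref{sec:utility} prove privacy and accuracy when $\cO_\kappa$ is sampled exactly. Section~\ref{sec:time} accounts for approximate sampling and bounds the running time.

\subsection{From Triple Weights to a Graph}\label{sec:realize}

\begin{lemma}\label{lem:realize}
Given $\hat\tau\in\R_{\ge0}^{\binom V3}$ and $\gamma\in(0,1)$, one can compute in time polynomial in $n$ and $1/\gamma$ a vector $w'\ge0$ with
\[
\sum_{u<v}\bigl|\A(\tau(w'))_{uv}-\A(\hat\tau)_{uv}\bigr|\le\gamma\|\hat\tau\|_1 .
\]
\end{lemma}
\begin{proof}
If $\hat\tau=0$, take $w'=0$. Otherwise let $P^*=\hat\tau/\|\hat\tau\|_1$. Apply Fact~\ref{fact:hedge} on $\binom V3$ with $\Gamma=3$ and $R=\lceil54\ln n/\gamma^2\rceil$, using
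\[
h_k(e)=\operatorname{sign}\A(P^*-P_k)_e,\qquad g_k(t)=\sum_{e\subset t}h_k(e).
\]
Then $\ip{g_k}{P^*-P_k}=\sum_e|\A(P^*-P_k)_e|$. By Fact~\ref{fact:hedge}, this is at most $\gamma$ for some $k$, and we can find such a $k$ by evaluating it. With $\theta_e=\eta\sum_{i<k}h_i(e)$, we have $P_k(t)=Z^{-1}\prod_{e\subset t}e^{\theta_e}$ for a normalizing constant $Z$. Set $w'_e=(\|\hat\tau\|_1/Z)^{1/3}e^{\theta_e}$. Then $\tau(w')=\|\hat\tau\|_1P_k$, which proves the bound.
\end{proof}

The exponents satisfy $|\theta_e|\le\eta R=O(\log n/\gamma)$, so the weights have short floating-point descriptions.

\subsection{The Rescaled Power Method}

\begin{lemma}\label{lem:probe}
Let $M$ be symmetric. Suppose the oracle answers each query $x$ by $Mx+\xi$, where $\xi$ is fresh noise with independent centered Laplace or Gaussian coordinates of standard deviations $\sigma_u$. Let $\Sigma=\sum_u\sigma_u$ and $\sigma_{\min}=\min_u\sigma_u$, and assume $\cn M\le2^{L-1}\sigma_{\min}$. Then, except with negligible probability, the output of \textsc{Probe} satisfies
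\[
\cn M\le2L^3\,y^\top Mx+4L^4\Sigma .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the walks are linear.} Consider a walk with noise vectors $\xi_1,\xi_2,\dots$. Its unclipped version is
\[
\bar z_1=\xi_1,\qquad\bar z_i=MD_{i-1}^{-1}\bar z_{i-1}+\xi_i .
\]
Let $s_i(u)$ be the standard deviation of $\bar z_i(u)$ when $D_1,\dots,D_{i-1}$ are held fixed. We claim that, except with negligible probability,
\begin{equation}\label{eq:dominate}
D_j(u)\ge\tfrac L2\,s_j(u)\qquad\text{for all }1\le j\le L\text{ and }u\in U .
\end{equation}
Condition on the stages before $j$, and suppose \eqref{eq:dominate} holds for them. The noise in stage $j$ is independent of these stages, so Lemma~\ref{lem:tails} applies to its walks. Except with probability $2nL^2e^{1-L/2}$, all of them have $|\bar z_i(u)|\le\frac L2s_i(u)\le D_i(u)$ for all $i<j$ and all $u$. In that case clipping has no effect, and $z_j=\bar z_j$. Except with probability $n(29/32)^L$, for every $u$ one of the $L$ walks has $|\bar z_j(u)|\ge s_j(u)/2$. These two events give \eqref{eq:dominate} for $j$.

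\emph{Step 2: the last scaling bounds the norm.} Fix $D_1\preceq\dots\preceq D_L$ satisfying \eqref{eq:dominate}. We show that
\begin{equation}\label{eq:trace}
\cn M\le2\tr D_L .
\end{equation}
Let $\mu$ be the spectral norm of $D_L^{-1/2}MD_L^{-1/2}$. By the Cauchy--Schwarz inequality, $\cn M\le\mu\tr D_L$. We may therefore assume $\mu>0$. We may also assume $\tr D_L\le\cn M$, as otherwise \eqref{eq:trace} is immediate. It remains to show $\mu\le2$.

Choose $v_L$ with $Mv_L=\pm\mu D_Lv_L$ and $v_L^\top D_Lv_L=1$. For $j=L-1,\dots,1$ let $v_j=D_j^{-1}Mv_{j+1}$, and put $a_j=v_j^\top D_jv_j$. Then $a_L=1$ and
\[
a_{L-1}=(Mv_L)^\top D_{L-1}^{-1}Mv_L\ge(Mv_L)^\top D_L^{-1}Mv_L=\mu^2 .
\]
For $2\le j\le L-1$, the symmetry of $M$ and the Cauchy--Schwarz inequality give
\[
a_j=v_j^\top Mv_{j+1}=v_{j-1}^\top D_{j-1}v_{j+1}\le\sqrt{a_{j-1}}\sqrt{v_{j+1}^\top D_{j-1}v_{j+1}}\le\sqrt{a_{j-1}a_{j+1}},
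\]
where the last step uses $D_{j-1}\preceq D_{j+1}$. By downward induction, $a_{j-1}/a_j\ge a_j/a_{j+1}\ge\mu^2$. Hence $a_1\ge\mu^{2(L-1)}$.

Now take an unclipped walk of length $L$ with fresh noise. Its recurrence gives $\ip{v_L}{\bar z_L}=\sum_j\ip{v_j}{\xi_j}$, so the standard deviation of $\ip{v_L}{\bar z_L}$ is at least $\sigma_{\min}\|v_1\|_2$. By the triangle inequality and \eqref{eq:dominate}, the same standard deviation is at most
\[
\sum_u|v_L(u)|s_L(u)\le\sum_u|v_L(u)|D_L(u)\le\sqrt{\tr D_L}.
\]
Consequently
\[
\mu^{2(L-1)}\le a_1\le\tr D_L\cdot\|v_1\|_2^2\le(\tr D_L/\sigma_{\min})^2\le4^{L-1},
\]
and $\mu\le2$. This proves \eqref{eq:trace}.

\emph{Step 3: the output.} Let $z$ be the answer chosen at the end. There are $L^2$ walks, and each contributes at most $L\|z\|_1$ to the trace. Thus $\tr D_L\le\Sigma+L^3\|z\|_1$. Except with negligible probability, every noise vector has $\ell_1$ norm at most $L\Sigma$. Then $\|z\|_1=y^\top z\le y^\top Mx+L\Sigma$. Substituting into \eqref{eq:trace} proves the lemma.
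\end{proof}

\subsection{The Private Oracles}\label{sec:oracle}

\begin{lemma}\label{lem:ext}
Let $\kappa<\infty$ and $\|x\|_\infty\le1$.
\begin{enumerate}
\item For neighboring graphs, the values of $\LP_\kappa$ differ by at most $\kappa$, and the densities of $\cO_\kappa(x)$ differ by a factor of at most $e^{17\kappa/\sigma}$.
\item If $\tau\in\cP_\kappa(w)$, then $\LP_\kappa(w)=T_\cT$, and $\cO_\kappa(x)$ equals $\A(\tau)x$ plus independent Laplace noise of standard deviation $\sigma$ in each coordinate. The hypothesis holds whenever $\kappa\ge\ell_3(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w''\le w$ coordinatewise. Clearly $\cP_\kappa(w'')\subseteq\cP_\kappa(w)$. Conversely, take $\rho\in\cP_\kappa(w)$. Let $r_e=w''_e/w_e$, with $r_e=1$ if $w_e=0$, and put $\rho''_t=\rho_t\prod_{e\subset t}r_e$. Then $\rho''\in\cP_\kappa(w'')$ and
\[
\|\rho-\rho''\|_1\le\sum_e(1-r_e)\sum_{t\supset e}\rho_t\le\kappa\|w-w''\|_1 .
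\]
The objective in \eqref{eq:score} is $12$-Lipschitz in $\rho$ for the $\ell_1$ norm. Therefore
\[
0\le\LP_\kappa(w)-\LP_\kappa(w'')\le\kappa\|w-w''\|_1,\qquad0\le f_{w''}-f_w\le12\kappa\|w-w''\|_1 .
\]
For neighbors $w,w'$, apply this to each of them with $w''=\min\{w,w'\}$. Since $\|w-w''\|_1+\|w'-w''\|_1\le1$, the claim on $\LP_\kappa$ follows, and $f_w-f_{w'}$ takes its values in an interval of length $12\kappa$. So the normalized densities differ by a factor of at most $e^{12\sqrt2\kappa/\sigma}\le e^{17\kappa/\sigma}$.

For the second part, every feasible $\rho$ satisfies $\rho\le\tau$, and hence
\[
\|z-\A(\tau)x\|_1\le\|z-\A(\rho)x\|_1+6(T_\cT-\|\rho\|_1).
\]
So $\rho=\tau$ attains the minimum in \eqref{eq:score}, and $f_w(z)=\|z-\A(\tau)x\|_1-6T_\cT$. This gives the Laplace density. Finally, $\sum_{t\supset e}\tau_t\le\ell_3(G)w_e$ for every $e$.
\end{proof}

\begin{lemma}\label{lem:gauss}
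Let $G,G'$ be neighboring unweighted graphs, and suppose $\tilde d_u\ge\deg_G(u)$ for all $u$. Let $\|x\|_\infty\le1$, and let $\Delta$ be the difference between the vectors $\A(\tau)x$ for $G$ and for $G'$. Then $\sum_u\Delta_u^2/b_u^2\le1$, where $b_u=4(\tilde d_u+\sqrt{|U|})$.
\end{lemma}
\begin{proof}
Let the graphs differ in the pair $uv$. Let $N$ be the set of common neighbors $s$ of $u$ and $v$ with $\{u,v,s\}\in\cT$. It is the same in both graphs, and $|N|\le\min\{\tilde d_u,\tilde d_v\}$. We have $|\Delta_u|,|\Delta_v|\le2|N|$ and $|\Delta_s|\le2$ for $s\in N$. All other coordinates vanish. The sum is thus at most $\frac14+\frac14+|N|/(4|U|)\le1$.
\end{proof}

\subsection{Privacy Analysis}\label{sec:privacy}

\begin{lemma}\label{lem:privacy}
With exact sampling, Algorithms~\ref{alg:unw} and~\ref{alg:w} are $(\eps,\delta/2)$-DP.
\end{lemma}
\begin{proof}
Fix neighboring inputs $G,G'$. Call Step~1 of Algorithm~\ref{alg:unw}, or Steps~1 and~2 of Algorithm~\ref{alg:w}, the \emph{preprocessing}. It is $\eps/2$-DP, because the degree vector has $\ell_1$-sensitivity $2$ and the weight vector has $\ell_1$-sensitivity $1$. In the unweighted case, call its outcome \emph{good} if $\tilde d_u\ge\deg_G(u)$ for all $u$. On input $G$, this fails with probability at most $ne^{-L}\le\delta/4$. In the weighted case, call every outcome good.

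Fix a good outcome and consider a call of \textsc{Fit}. By Lemma~\ref{lem:ext} and Fact~\ref{fact:zcdp}, the two distributions of $\hat T$ are $\eps_0^2/2$-close. Given $\hat T$, the call accesses the graph only through at most $RL^3$ oracle answers. Each answer is $\eps_0^2/(2RL^3)$-close, by Lemma~\ref{lem:ext} for a finite cap and by Lemma~\ref{lem:gauss} for $\kappa=\infty$. So the whole call is $\eps_0^2$-close.

There are at most $L^2$ calls, and all other steps are post-processing. The outputs are therefore $\psi$-close with $\psi=L^2\eps_0^2=\eps^2/L^2$. Since $\psi+2\sqrt{\psi\ln(4/\delta)}\le\eps/2$, they satisfy the inequality of $(\eps/2,\delta/4)$-DP. Integrating over the good outcomes and adding the probability of the others gives $\Pr[\mathcal M(G)\in O]\le e^\eps\Pr[\mathcal M(G')\in O]+\delta/2$.
\end{proof}

\subsection{Utility Analysis}\label{sec:utility}

In the unweighted case, we assume from now on that
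\begin{equation}\label{eq:deg}
\deg(u)\le\tilde d_u\le\deg(u)+2H\qquad\text{for all }u,
\end{equation}
which fails with negligible probability. Call a cap $\kappa\in\mathcal K$ \emph{valid} if $\kappa\ge\ell_3(G)$. In particular, $\infty$ is valid.

\begin{lemma}\label{lem:fit}
Except with negligible probability, a call of \textsc{Fit} has $\|\hat\tau_\kappa\|_1=\hat T\le T_\cT$, and also $\cn{\A(\tau-\hat\tau_\kappa)}\le\alpha_\kappa$ if $\kappa$ is valid.
\end{lemma}
\begin{proof}
Assume that the noise in Step~2 has absolute value at most $LB/\eps_0$. Then $\hat T\le\LP_B(w)\le T_\cT$.

Let $\kappa$ be valid. Then $\tau\in\cP_B(w)$. For finite $\kappa$ this holds since $B\ge\kappa$. For $\kappa=\infty$ it holds since an edge at $u\in U$ lies in at most $\deg(u)\le B$ triangles. As $T_\cT\le n^{3c}$, we get $T_\cT-\hat T\le2LB/\eps_0$.

By Lemma~\ref{lem:ext} or the definition of $\cO_\infty$, the oracle for $M_k$ has the form required in Lemma~\ref{lem:probe}. Moreover $\cn{M_k}\le12n^{3c}\le2^{L-1}\sigma_{\min}$, because $\sigma_{\min}\ge n^{-c}$. Thus, in every round,
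\[
\cn{M_k}\le2L^3\ip{g_k}{\tau-\hat TP_k}+4L^4\Sigma .
\]
Write $\tau=T_\cT P^*$ with $P^*$ a distribution. By Fact~\ref{fact:hedge},
\[
\frac1R\sum_k\ip{g_k}{\tau-\hat TP_k}\le6\hat T\sqrt{6\ln n/R}+6(T_\cT-\hat T).
\]
Put $\beta=\sqrt{\hat TB/\eps_0}+B/\eps_0$. The choice of $R$ gives $\hat T/\sqrt R\le\beta$ and $\Sigma=L^{3/2}B\sqrt R/\eps_0\le L^{3/2}\beta$. Since $\A(\tau-\hat\tau_\kappa)$ is the average of the $M_k$, its norm is $O(L^{11/2}\beta)$. This is at most $L^6\beta=\alpha_\kappa$ when $C$ is large.
\end{proof}

\begin{lemma}\label{lem:est}
Except with negligible probability, the output $\hat\tau$ of \textsc{Estimate} satisfies $\|\hat\tau\|_1\le T_\cT$ and
\[
\cn{\A(\tau-\hat\tau)}=\tilde O\Bigl(\min\bigl\{T_\cT,\sqrt{T_\cT B/\eps}\bigr\}\Bigr)
\]
for $B=|U|\max\{\ell_3(G),n^{-c}\}$. In the unweighted case, the bound also holds for $B=\sum_{u\in U}\tilde d_u+|U|^{3/2}$.
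\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:fit} for all caps. Then $\|\hat\tau\|_1\le T_\cT$, so $\cn{\A(\tau-\hat\tau)}\le12T_\cT$.

Let $\kappa^*$ be valid. All larger caps are valid too, so any two caps that are at least $\kappa^*$ pass the test in Step~2. Hence $\kappa_0\le\kappa^*$. The chosen cap $\kappa$ therefore has $\alpha_\kappa\le\alpha_{\kappa^*}$, and
\[
\cn{\A(\tau-\hat\tau)}\le\alpha_{\kappa^*}+2(\alpha_\kappa+\alpha_{\kappa^*})\le5\alpha_{\kappa^*}.
\]
Take $\kappa^*$ to be the least valid cap, which is at most $2\max\{\ell_3(G),n^{-c}\}$, or take $\kappa^*=\infty$. For the corresponding $B$ in the statement, $\alpha_{\kappa^*}=\tilde O(\sqrt{T_\cT B/\eps}+B/\eps)$. Finally, $\min\{T_\cT,B/\eps\}\le\sqrt{T_\cT B/\eps}$.
\end{proof}

\begin{proof}[Proof of the error bound in Theorem~\ref{thm:main}]
If $T=0$, then $\hat\tau=0$ and the output is the empty graph. So assume $T\ge1$, and hence $\ell\ge1$. Write $T_i=T_{\cT_i}$, and let $E_i$ be the error in Lemma~\ref{lem:est} at level $i$. There are at most $L$ levels, so it suffices to bound each $E_i$.

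The first bound of Lemma~\ref{lem:est} gives $E_i=\tilde O(\min\{T,\sqrt{Tn\ell/\eps}\})$. It remains to show that $E_i=\tilde O(m\sqrt{\lambda/\eps})$, where $\lambda=\min\{\ell,\sqrt m\}$. Each triangle of $\cT_i$ has a vertex of level $i$, whose degree is below $2^{i+2}H$. Hence
\[
T_i\le\sum_{u\text{ of level }i}\tfrac12\deg(u)^2\le2^{i+2}Hm .
\]
For $i=0$, combining this with $T_0\le m\lambda$ gives $T_0\le m\sqrt{4H\lambda}$. The claim follows because $E_0=\tilde O(T_0)$.

Let $i\ge1$. Every $u\in U_i$ has $\tilde d_u\ge2^{i+1}H\ge4H$, so $\tilde d_u\le2\deg(u)$ by \eqref{eq:deg}. Therefore
\[
\sum_{u\in U_i}\tilde d_u\le4m,\qquad|U_i|\le\frac{4m}{2^{i+1}H}\le m,\qquad T_i|U_i|\le8m^2 .
\]
The first bound of Lemma~\ref{lem:est} now gives $E_i=\tilde O(m\sqrt{\ell/\eps})$. For the second bound,
\[
T_i\Bigl(\sum_{u\in U_i}\tilde d_u+|U_i|^{3/2}\Bigr)\le m^{3/2}\cdot4m+8m^2\sqrt m=12m^{5/2},
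\]
so $E_i=\tilde O(m^{5/4}/\sqrt\eps)$.

By \eqref{eq:cut} and Lemma~\ref{lem:realize}, the conversion adds an error of at most $n^{-c}T\le\min\{T,\ell\}$. This is at most each of the four terms in the theorem, since $\ell\le m$.
\end{proof}

\begin{proof}[Proof of the error bound in Theorem~\ref{thm:weighted}]
Except with negligible probability, all noise variables in Steps~1 and~2 have absolute value at most $H$. Condition on this event and on the set of heavy pairs. Heavy pairs then have $w_e\ge2H$, and light pairs have $w_e\le4H$.

A light pair satisfies $w_e\le16L\min\{w_e,1/\eps\}$. Hence $T_\cT\le\ell\sum_{e\text{ light}}w_e\le16L\ell W_\eps$. By Lemma~\ref{lem:est}, the triples in $\cT$ contribute an error of $\tilde O(\ell\sqrt{nW_\eps/\eps})$.

The other triples consist of heavy pairs, of which there are $m'\le\eps W_\eps$. Under the conditioning, the $Y_e$ remain independent and symmetric, and $0\le\tilde w_e=w_e+Y_e\le\frac32w_e$ for heavy $e$. Fix $S$. The triangle-motif size of $S$ under $\tilde w$ is multilinear in the $Y_e$, so its expectation is the true contribution of these triples. Changing one $Y_e$ changes it by at most $2H\cdot\frac94\ell$. By McDiarmid's inequality, it deviates by more than $5H\ell\sqrt{m'(n+L)}$ with probability at most $2e^{-2(n+L)}$. A union bound over the $2^n$ cuts bounds this part of the error by $\tilde O(\ell\sqrt{nW_\eps/\eps})$, except with negligible probability.

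Finally, $\|\hat\tau\|_1=O(T)=O(W\ell)$. So the conversion adds $O(n^{-c}W\ell)$, which is $O(\ell\min\{W,1\})=O(\ell\sqrt{W_\eps})$. The second bound in the theorem follows from $W_\eps\le\min\{W,m/\eps\}$.
\end{proof}

\subsection{Complexity Analysis}\label{sec:time}

Each call of \textsc{Fit} has $R\le1+n^{4c}$ rounds, so there are $(nL)^{O(1)}$ oracle queries in total. Apart from sampling $\cO_\kappa$ for finite $\kappa$, every step is elementary, a linear program, or an application of Fact~\ref{fact:an}.

The objective in \eqref{eq:score} is jointly convex in $(z,\rho)$, since $\|\rho\|_1$ is linear on $\cP_\kappa(w)$. Thus $f_w$ is convex. It is $1$-Lipschitz for the $\ell_1$ norm, and it can be evaluated by linear programming. Also $\|z\|_1-12n^{3c}\le f_w(z)\le\|z\|_1$. Comparison with a product of Laplace densities shows that the cube of half-side $12n^{3c}+\sigma\ln(n/\zeta)$ centered at the origin carries all but $\zeta$ of the mass. As $\sigma\ge n^{-c}$, Fact~\ref{fact:sample} samples $\cO_\kappa(x)$ to total variation distance $2\zeta$ in time polynomial in $n$ and $\log(1/\zeta)$.

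Choose $\zeta$ so that these distances sum to at most $\delta/(8n)$. This adds at most $(1+e)\delta/8\le\delta/2$ to the privacy parameter in Lemma~\ref{lem:privacy}, and at most $1/(2n)$ to the failure probability. The total time is polynomial in $n$ and $L$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:weighted}.

\section{The Lower Bound}

We first show that the subgraphs of a tripartite graph with many triangles are hard inputs. We then construct such graphs for all parameters. Throughout, $k=\lfloor1/\eps\rfloor$.

\begin{lemma}\label{lem:recon}
Let $F$ be an unweighted tripartite graph with parts $X,Y,Z$ and $T_F\ge1$ triangles. Suppose $Y=Y_1\cup\dots\cup Y_r$ is a partition in which each $x\in X$ has at most $k$ neighbors in each $Y_j$. Let $\delta\le\eps/100$. If an $(\eps,\delta)$-DP mechanism estimates all triangle-motif cuts of each subgraph of $F$ to within $\alpha$ with probability at least $3/4$, then $\alpha=\Omega(T_F/\sqrt r)$.
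\end{lemma}
\begin{proof}
For $\beta\in\{0,1\}^{X\times[r]}$, obtain $G_\beta$ from $F$ by deleting the edges between $x$ and $Y_j$ whenever $\beta_{xj}=0$. Let $\omega_{xj}$ count the triangles of $F$ that contain $x$ and a vertex of $Y_j$. Then $\sum\omega_{xj}=T_F$. For $P\subseteq X$ and $J\subseteq[r]$, put $Q=\bigcup_{j\in J}Y_j$. Every triangle has one vertex in each part, so inclusion--exclusion gives
\begin{equation}\label{eq:rect}
\Cut^{(G_\beta)}(P)+\Cut^{(G_\beta)}(Q)-\Cut^{(G_\beta)}(P\cup Q)=\sum_{x\in P,\,j\in J}\omega_{xj}\beta_{xj}.
\end{equation}

Draw $\beta$ uniformly and run the mechanism on $G_\beta$. Let $\hat\beta$ be the first vector for which all cuts of $G_{\hat\beta}$ are within $\alpha$ of the estimates, or $0$ if there is none. Put $\chi_{xj}=\omega_{xj}(\beta_{xj}-\hat\beta_{xj})$.

Suppose the mechanism is accurate. Then the cuts of $G_\beta$ and $G_{\hat\beta}$ differ by at most $2\alpha$. By \eqref{eq:rect}, the sum of $\chi$ over any rectangle $P\times J$ has absolute value at most $6\alpha$. Splitting into four rectangles gives $\sum_x|\sum_js_j\chi_{xj}|\le24\alpha$ for every $s\in\{\pm1\}^r$. Averaging over $s$ and using Khintchine's inequality,
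\[
24\alpha\ge\frac1{\sqrt2}\sum_x\Bigl(\sum_j\chi_{xj}^2\Bigr)^{1/2}\ge\frac{\|\chi\|_1}{\sqrt{2r}} .
\]
Since $\|\chi\|_1\le T_F$ always holds, $\E\|\chi\|_1\le24\sqrt{2r}\,\alpha+T_F/4$.

On the other hand, flipping $\beta_{xj}$ changes at most $k$ edges. Fix the other bits, and let $p_0,p_1$ be the probabilities that $\hat\beta_{xj}$ is wrong when $\beta_{xj}=0,1$. Group privacy gives $1-p_1\le ep_0+\delta'$ and $1-p_0\le ep_1+\delta'$, with $\delta'=ek\delta\le e/100$. Hence
\[
\frac{p_0+p_1}2\ge\frac{1-\delta'}{1+e}>0.26 .
\]
So $\E\|\chi\|_1\ge0.26\,T_F$, and $\alpha\ge T_F/(2400\sqrt{2r})$.
\end{proof}

\begin{lemma}\label{lem:host}
Let $q\ge4$ and $1\le s\le q$ be powers of two. There is a tripartite graph $F$ with $q^2/s$ vertices, at most $q^3/(2s)$ edges, at least $q^3/72$ triangles, and $\ell_3(F)\le s$. Moreover, it has a partition as in Lemma~\ref{lem:recon} with $r=\lceil q/k\rceil$.
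\end{lemma}
\begin{proof}
Let $K$ be an additive subgroup of $\F_q$ of size $s$, and let $\pi:\F_q\to\F_q/K$ be the quotient map. Take the vertex set $(\F_q/K)\times\F_q$, and call the second coordinate of a vertex its \emph{column}. Join $(a,x)$ and $(b,y)$ if $x\ne y$ and $a+b=\pi(xy)$. A vertex has at most one neighbor in each column, which gives the bound on the number of edges.

A common neighbor of distinct vertices $(a,x)$ and $(b,y)$ is determined by its column $z$. As the characteristic is two, $z$ satisfies $\pi((x+y)z)=a+b$. This equation has no solution if $x=y$, and exactly $s$ solutions otherwise. So any two vertices have at most $s$ common neighbors.

Three distinct columns $x,y,z$ span exactly $q/s$ triangles if $xy+yz+zx\in K$. For each ordered pair $x\ne y$, there are $s$ values of $z$ satisfying this condition. The value $z=x$ is among them exactly when $x^2\in K$, which holds for $s$ values of $x$. The same is true for $z=y$. So the number of ordered triples of distinct columns satisfying the condition is
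\[
q(q-1)s-2s(q-1)=(q-1)(q-2)s .
\]
Assign each column independently and uniformly to $X$, $Y$ or $Z$, and delete the edges inside the parts. The expected number of remaining triangles is at least $q(q-1)(q-2)/27\ge q^3/72$. Fix an assignment that attains this number. Finally, split the columns of $Y$ into $\lceil q/k\rceil$ groups, possibly empty, of at most $k$ columns each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda=\min\{\ell,\sqrt m\}$ and $d=\max\{m/n,\lambda\}$. We claim that
\begin{equation}\label{eq:params}
d^3\le m\lambda\qquad\text{and}\qquad\Phi(n,m,\ell,\eps)\le m\lambda\min\{1,1/\sqrt{\eps d}\}.
\end{equation}
The bound $\Phi\le m\lambda$ is clear. If $d=\lambda$, then $d^3\le m\lambda$ because $\lambda^2\le m$, and $m\lambda/\sqrt{\eps d}$ is one of the last two terms of $\Phi$. Otherwise $\lambda<d=m/n\le\sqrt m$, so $\lambda=\ell$. Then $d^3\le m\lambda$ is the hypothesis $m^2\le n^3\ell$, and $m\lambda/\sqrt{\eps d}=\ell\sqrt{mn/\eps}$. This proves \eqref{eq:params}.

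The class $\cG(n,m,\ell)$ is closed under deleting edges. By Lemma~\ref{lem:recon} and \eqref{eq:params}, it suffices to find a tripartite $F$ in this class with $T_F=\Omega(m\lambda)$ and $r\le1+\eps d$. Any unused vertices are left isolated and placed in $Z$.

If $d<8$, let $F$ consist of $\lfloor m/24\rfloor$ disjoint triangles. They use at most $m/8<n$ vertices. Here $r=1$, and $T_F=\Omega(m\lambda)$ since $\lambda<8$.

If $d\ge8$, let $q$ be the largest power of two not exceeding $d/2$. Let $s$ be the largest power of two not exceeding $\min\{\lambda,q\}$. Then $q\ge4$, $q>d/4$ and $\lambda/4\le s\le\ell$. Let $F$ be the disjoint union of $h=\lfloor m\lambda/d^3\rfloor\ge1$ copies of the graph from Lemma~\ref{lem:host}, and merge the corresponding groups $Y_j$ of the copies. Then $\ell_3(F)\le\ell$, and the numbers of vertices and edges are at most
\[
\frac{hq^2}s\le\frac md\le n\qquad\text{and}\qquad\frac{hq^3}{2s}\le\frac m4 .
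\]
Furthermore $T_F\ge hq^3/72=\Omega(m\lambda)$ and $r=\lceil q/k\rceil\le1+2\eps q\le1+\eps d$.
\end{proof}

Scaling the weights shows that Theorem~\ref{thm:weighted} is also nearly tight on a range of weighted inputs.

\begin{corollary}\label{cor:weighted}
Let $24\le n\le m\le n^2$, $\max\{1,m^2/n^3\}\le\ell_0\le m/n$ and $\delta\le\eps/300$. Consider the graphs obtained from $\cG(n,m,\ell_0)$ by giving every edge weight $k$. They have total weight at most $W=km$ and local sensitivity at most $\ell=k^2\ell_0$. If an $(\eps,\delta)$-DP mechanism for weighted graphs has error at most $\alpha$ with probability at least $3/4$ on each of them, then
\[
\alpha=\Omega\bigl(\ell\sqrt{mn}/\eps\bigr)=\Omega\bigl(\ell\sqrt{Wn/\eps}\bigr).
\]
\end{corollary}
\begin{proof}
Given $G\in\cG(n,m,\ell_0)$, run the mechanism on the scaled graph and divide its estimates by $k^3$. By group privacy, this is $(1,1/100)$-DP in $G$. Theorem~\ref{thm:lower} gives $\alpha/k^3=\Omega(\Phi(n,m,\ell_0,1))$, and $\Phi(n,m,\ell_0,1)=\ell_0\sqrt{mn}$ in the stated range.
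\end{proof}

\section{Conclusion}

For unweighted graphs, the optimal error of a private synthetic graph for triangle-motif cuts is $\tilde\Theta(\Phi(n,m,\ell,\eps))$, and it is achievable in polynomial time. For weighted graphs we have removed the dependence on the maximum weight, and we have shown tightness in the range of Corollary~\ref{cor:weighted}.

Several questions remain. We do not know the exact logarithmic factors, or whether the same error can be reached efficiently by a graph with bounded edge weights. The question of \cite{PX25} on $K_h$-motifs with $h\ge4$ also remains open. There the cut function is not determined by sums over pairs, so neither \eqref{eq:cut} nor Lemma~\ref{lem:realize} suffices.

\end{document}
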